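\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{List approximation for decreasing Kolmogorov complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Changing some bits of a string can lower its Kolmogorov complexity drastically. Suppose that a string of complexity at most $k$ lies within Hamming distance $d$ of an $n$-bit string $x$. We want to compute from $x$ a small list that contains a short program for some string within distance $d$ of $x$. For $d=0$ it is known that length $k+O(1)$ is attainable. We show that for worst-case $d$ the optimal length is $\Theta(k^{2/5}n^{3/5})$. A list of polynomial size attains it, and lists of size $2^{ck}$ can do no better. We also determine the dependence on $d$ and on any extra distortion allowed, and obtain a tight lossy form of Muchnik's theorem. For a probabilistic compressor that outputs a single program, the optimal length is $k^{2/5}n^{3/5}+n^{2/3}$, up to a factor $O(\log^{1/3}n)$, and it is attained in polynomial time.
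\end{abstract}

\section{Introduction}

The Kolmogorov complexity $C(x)$ of a string $x$ is the length of a shortest program printing $x$. Tasks involving $C$ usually have no algorithmic solution. Several of them become solvable if we ask only for a \emph{list approximation}, that is, for a short list of candidates that includes a correct one. Zimand~\cite{zim} showed that complexity can be \emph{increased} in this sense. We study the opposite task, which is to \emph{decrease} the complexity of $x$ by changing a bounded number of its bits. In other words, we study lossy compression.

Let $\Delta$ denote Hamming distance. Call $p$ a \emph{$d$-program} for $x\in\zo^n$ if it prints an $n$-bit string $z$ with $\Delta(x,z)\le d$. Let $C_d(x)$ be the length of a shortest $d$-program for $x$. This is the algorithmic rate-distortion function of $x$~\cite{flv,vv}, the benchmark for all lossy compression methods. If programs receive an auxiliary input $u$, we speak of $d$-programs given $u$ and write $C_d(x\mid u)$.

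For $d=0$ the benchmark can essentially be met. Bauwens, Makhlin, Vereshchagin and Zimand~\cite{bmvz} compute from $x$ a list of quadratic size containing a program for $x$ of length $C(x)+O(1)$. Bauwens and Zimand~\cite{bz}, given $x$ and a bound $k\ge C(x)$, compute in probabilistic polynomial time a single program for $x$ of length $k+O(\log^2n)$.
\smallskip

\emph{Question.} Suppose that $C_d(x)\le k$. How short a $d$-program for $x$ can we guarantee in a small list computed from $x$? How short can it be if only one program may be output?
\smallskip

The answers turn out to be quite different from the lossless ones. There are four parameters: the length $n$, the complexity bound $k$, the distortion $d$, and a \emph{slack} $s$, meaning that we accept a $(d+s)$-program. The main case is $s=0$. Logarithms are binary. For $1\le d\le n$ put
\[
L=\lceil\log(2n/d)\rceil,\qquad
\Phi=\min\Big\{\,k(d/s)^2,\ \ d(k/s)^{2/3},\ \ (kL)^{2/5}d^{3/5}\Big\},
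\]
where the first two terms are infinite if $s=0$. The integers $n,k,d,s$ are \emph{admissible} if $\log n\le k\le d/L$ and $0\le s\le d$. In that case $k\le\Phi\le d$.

Our first two results show that the optimal length for lists is $\Theta(\Phi)$.

\begin{theorem}[Computable list of polynomial size]\label{t:list}
There is a computable function $f$ that maps each $x\in\zo^n$ to a list of programs such that:
\begin{enumerate}
\item The list has size $n^{O(1)}$.
\item For all admissible $n,k,d,s$ and every $u$ with $C_d(x\mid u)\le k$, the list contains a $(d+s)$-program for $x$ given $u$ of length $O(\Phi)$.
\item For all $d\ge0$, all $k\geq \log n$ and every $u$ with $C_d(x\mid u)\le k$, the list contains a $d$-program for $x$ given $u$ of length $O(k^{2/5}n^{3/5})$.
\end{enumerate}
\end{theorem}

The lower bounds hold in the admissible range narrowed by constant factors:
\begin{equation}\label{e:range}
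d\le n/8,\qquad 0\le s\le d/6,\qquad 20\log n\le k\le d/(10^4L).
\end{equation}

\begin{theorem}[Lists of exponential size do no better]\label{t:listlow}
There is a constant $c>0$ with the following property. Let $f$ be a function that maps $(x,k,d,s)$ to a list of at most $2^{ck}$ programs. For all sufficiently large $n$ and all $k,d,s$ satisfying~\eqref{e:range}:
\begin{enumerate}
\item There are $x\in\zo^n$ and $u$ with $C_d(x\mid u)\le k$ such that the list contains no $(d+s)$-program for $x$ given $u$ of length at most $c\Phi$.
\item If $f$ is computable, then $u$ can be taken to be the empty string.
\end{enumerate}
\end{theorem}

The bound on the list size is optimal up to the value of $c$, because a list of size $2^{k+1}$ can hold every program of length at most $k$.

For an example, take $d=n/8$ and $k=\log^2n$. The string $x$ then has a description with distortion $d$ of length $\log^2n$. A computable list of polynomial size can guarantee length $\Theta(n^{3/5}\log^{4/5}n)$ and no less. If distortion $1.01d$ is acceptable, the length drops to $O(\log^2 n)$.
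\medskip

{\bf Note.} Muchnik's theorem~\cite{muc} says that for all $x$ and $u$ there is a program $p$ for $x$ given $u$ with $|p|\le C(x\mid u)+O(\log n)$ and $C(p\mid x)=O(\log n)$. We obtain its lossy form. By Theorem~\ref{t:list}, if $C_d(x\mid u)\le k$ and $k\ge\log n$, there is a $d$-program $p$ with $|p|=O(k^{2/5}n^{3/5})$ and $C(p\mid x)=O(\log n)$. Theorem~\ref{t:listlow}, applied to the list $\{p: C(p\mid x)\le ck-1\}$, shows that this length is optimal for $d=n/8$, even if $C(p\mid x)$ may be linear in $k$.
\medskip

The next two results concern a single output. In both, $s=0$.

\begin{theorem}[Probabilistic polynomial-time compressor]\label{t:comp}
There is a probabilistic polynomial-time algorithm that, on input $x\in\zo^n$ and admissible $k,d$, outputs one program $p$ such that:
\begin{enumerate}
\item $|p|=O\big((kL)^{2/5}d^{3/5}+(dL)^{2/3}\log^{1/3}n+\log^2n\big)$.
\item For every $u$ with $C_d(x\mid u)\le k$, with probability at least $0.9$, $p$ is a $d$-program for $x$ given $u$.
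\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bound for compressors]\label{t:complow}
Let $\mathcal C$ be a probabilistic algorithm that always halts. Let $n$ be sufficiently large and let $k,d$ satisfy~\eqref{e:range}. Suppose that for every $x\in\zo^n$ with $C_d(x)\le k$, the output $\mathcal C(x,k,d)$ is a $d$-program for $x$ with probability at least $0.9$. Then on some $x\in\zo^n$ it has an output of length $\Omega\big((kL)^{2/5}d^{3/5}+(dL)^{2/3}\big)$.
\end{theorem}

Lists and probabilistic compressors reach nearly the same length in the lossless case. In the lossy case they are polynomially far apart: in the example above, the lengths are $n^{3/5+o(1)}$ and $n^{2/3+o(1)}$. The list in Theorem~\ref{t:list} is found by exhaustive search, and we do not know how to compute it in deterministic polynomial time.

Our work continues the study of short lists and universal compressors~\cite{muc,mrs,bmvz,teu,bz}, which has dealt with exact reconstruction. The smallest complexity in a Hamming ball is studied in~\cite{flv,vv}, and the larger complexities in~\cite{bfnv,ps,kv}. In Shannon's theory, Wyner and Ziv~\cite{wz} showed that lossy coding of memoryless sources can become more expensive when the encoder lacks the decoder's side information, and Zamir~\cite{zam} bounded the loss by a constant per symbol. Some loss was therefore to be expected in the conditional setting. Versions of the Wyner--Ziv problem for finite-state coders and for unknown channels appear in~\cite{mz,wk}. To our knowledge, the bounds above are the first for lossy list approximation.

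We fix a universal machine $U$ such that every machine $M$ has a polynomial-time translation $t$ with $U(t(p),u)=M(p,u)$ and $|t(p)|\le|p|+O(1)$. For the upper bounds it is then enough to describe programs for a machine of our choice.

\section{Techniques and proof overview}

Think of an encoder who knows $x$ and a decoder who enumerates the set $Y$ of strings of complexity at most $k$. Some $y^*\in Y$ is within distance $d$ of $x$. In this section $d=n/8$, $s=0$, and constant factors are ignored.

The natural approach is to help the decoder pick a good element of $Y$. From $m$ sampled bits of $x$ he can estimate all distances $\Delta(x,y)$, $y\in Y$, with error $n\sqrt{k/m}$. His pick may be worse than $y^*$ by this amount. With $m$ more bits he can correct $m$ errors. Equating the two quantities gives $m=k^{1/3}n^{2/3}$, which is not optimal.

We do better by leaving $Y$. Two candidates that differ in $T$ positions can be compared with error only $\sqrt{kTn/m}$. So a large error arises only if there are two plausible candidates that are far apart. Where they disagree, exactly one of them is right, and guessing at random is as good as their average. But $m$ bits of information about $x$ allow the decoder to guess \emph{every} bit of $x$ with advantage $\sqrt{m/n}$. Using these guesses where the two candidates disagree, he exceeds distance $d$ by at most
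\[
\sqrt{kTn/m}-T\sqrt{m/n}\ \le\ k(n/m)^{3/2}.
\]
This excess can be corrected once it is at most $m$, that is, for $m=k^{2/5}n^{3/5}$.

The idea of exploiting the disagreement set of two nearly optimal candidates comes from learning with a reject option, see Bousquet and Zhivotovskiy~\cite{bou}. There the advantage over random guessing is part of the model. Here it has to be bought with bits of the program. We compare candidates with the parity tests of Kushilevitz, Ostrovsky and Rabani~\cite{kor}, and we obtain the guesses from a count sketch~\cite{ccf} reduced to two bits per bucket.

The decoder never knows whether $y^*$ has already been enumerated. In a list, two numbers of $O(\log n)$ bits tell him when to stop. A single program must instead verify its answer, and this accounts for the term $n^{2/3}$.

For the lower bound we hide a small set of positions on which the candidates disagree and $y^*$ has a slight advantage. A decoder can gain in three ways: by identifying $y^*$, by guessing the bits of $x$ in the hidden set, or by correcting errors elsewhere. These match the three steps of the algorithm. We limit the first two by hypercontractivity, a standard tool for one-way communication~\cite{gkkrw}, and the third by a union bound.

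\section{Sketches and hard instances}

Fix admissible parameters. An \emph{instance} is a pair $(x,Y)$, where $x\in\zo^n$ and $Y$ is a sequence of at most $2^{k+1}$ strings of length $n$, one of which is within distance $d$ of $x$.

\begin{definition}
A \emph{sketch of radius $d'$} consists of an encoder $E(x,\omega)$, where $\omega$ is a random seed, and a decoder. The decoder receives $\omega$, $E(x,\omega)$ and one of at most $(n+1)^2$ possible \emph{hints}. It reads $Y$ one element at a time. After each element it either asks for the next one or stops with an $n$-bit output.

A seed is \emph{good} for $(x,Y)$ if some hint leads to an output within distance $d'$ of $x$. We require that, for every instance, the seed is good with probability at least $0.99$.
\end{definition}

The upper bounds rest on the following two lemmas.

\begin{lemma}\label{l:sketch}
There is a constant $c_0$ such that, for all admissible parameters and every integer $m$ with $c_0\Phi\le m\le kd$, there is a sketch of radius $\max\{0,\,d+s-m/(2L)\}$ with $|E(x,\omega)|=O(m)$ and $|\omega|=O(m+\log^2n)$. The encoder and the decoder are uniform in the parameters, and the encoder runs in polynomial time.
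\end{lemma}

\begin{lemma}\label{l:parity}
Let $1\le d,m\le n$. In polynomial time one can compute a number $\beta\in[1-\frac1{2d},1-\frac1{4d}]$ and, from $O(m+\log^2n)$ random bits, vectors $g_1,\dots,g_m\in\zo^n$ with the following property. For $x,y\in\zo^n$ let
\[
F(y)=\frac1m\sum_{b=1}^m(-1)^{\langle g_b,\,x\oplus y\rangle},\qquad \mathrm{err}(y)=F(y)-\beta^{\Delta(x,y)}.
\]
Then for all $x,y,y'$ and $j\ge1$, with probability at least $1-2^{-j}$,
\[
|\mathrm{err}(y)-\mathrm{err}(y')|=O\left(\sqrt{\frac{j\min\{\Delta(y,y'),d\}}{dm}}+\frac jm\right).
\]
\end{lemma}

The \emph{score} $F(y)$ can be computed from $y$ and the $m$ parities $\langle g_b,x\rangle\bmod 2$. Note that $\mathrm{err}(x)=0$ and $\beta^d\ge1/2$.

The lower bounds rest on two more lemmas.

\begin{lemma}\label{l:hard}
There is a rational constant $c>0$ such that the following holds for large $n$ and parameters satisfying~\eqref{e:range}. There are finite random variables $x\in\zo^n$, $u$ and $\theta\in\{\pm1\}^{\lfloor k/2\rfloor}$, a function $y(u,\theta)$, and an event $\mathcal T$ such that:
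\begin{enumerate}
\item The range of $u$ and the function $y$ are computable from the parameters.
\item $\Pr[\mathcal T]\ge0.8$, and $\mathcal T$ implies $\Delta(x,y(u,\theta))\le d$.
\item For every function $\sigma$ on $\zo^n$ with at most $2^{c\Phi+1}$ values, and every function $z$ with values in $\zo^n$,
\[
\Pr\big[\mathcal T\text{ and }\Delta\big(x,z(\sigma(x),u)\big)\le d+s\big]\le2^{-2ck}.
\]
\end{enumerate}
\end{lemma}

A \emph{$\rho$-correlated copy} of a vector of signs is obtained by flipping each coordinate independently with probability $(1-\rho)/2$.

\begin{lemma}\label{l:hyper}
Let $\xi\in\{\pm1\}^N$ be uniform and let $\eta$ be a $\rho$-correlated copy of it, where $|\rho|\le1$. Let $S\subseteq[N]$ contain each index independently with probability $\tau$. Put $W=(S,\eta_S)$ and $\lambda=\tau\rho^2$. Let $\sigma$ be a function of $\xi$ with at most $M$ values.
\begin{enumerate}
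\item[(a)] If for each value $p$ of $\sigma$ we have a function $\phi_p(W)\in[0,1]$ with $\E\,\phi_p(W)\le\delta$, then $\E\,\phi_{\sigma(\xi)}(W)\le M^\lambda\sqrt\delta$.
\item[(b)] The mutual information of $\sigma(\xi)$ and $W$ is at most $2\lambda\log M$.
\end{enumerate}
\end{lemma}

All four lemmas are proved in Section~\ref{s:constr}.

\section{Proofs of Theorems~\ref{t:list}--\ref{t:complow}}

\emph{Proof of Theorem~\ref{t:list}.} The list has a lossless part and a lossy part. We may assume that $n$ is large.

The lossless part contains, for every $u$, a program for $x$ given $u$ of length $C(x\mid u)+O(\log n)$. We recall the online matching argument of~\cite{mrs,bmvz}. For each $1\le j\le n+O(1)$, give every $n$-bit string $n+5$ neighbors in $\zo^{j+1}$, in such a way that no $2^{j-1}$ strings have all their neighbors in one set of size $2^j$. A random choice fails with probability at most $2^{2^{j+1}}2^{n2^{j-1}}2^{-(n+5)2^{j-1}}<1$, so such a graph $G_j$ can be found by search. Enumerate the fewer than $2^j$ strings with $C(x\mid u)<j$, and assign to each an unused neighbor in $G_j$ if it has one. Fewer than $2^{j-1}$ strings are rejected. Pass them to $G_{j-1}$, and so on. Given $u$, each string is then described by $n$, $j$ and its assigned node. The list contains the descriptions for all $j$ and all neighbors of $x$ in all the graphs.

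For the lossy part, fix admissible $k,d,s$. The final list is the union over all such choices. Take the sketch of Lemma~\ref{l:sketch} with $m=\lceil c_0\Phi\rceil$. This is at most $kd$ because $\Phi\le d$ and $k\ge\log n$. Put $H=2^{k+1}$.

We first reduce the number of seeds, following Newman~\cite{new}. There are fewer than $2^{nH+1}$ sequences $Y$, and at most $4^{nH}$ instances. Draw $nH$ independent seeds. For a fixed instance, at least half of them are bad with probability at most $2^{nH}(0.01)^{nH/2}=5^{-nH}$. So there is a table of $nH$ seeds in which at least half are good for every instance.

Next, give each $x\in\zo^n$ its own $3n$ independent random entries of the table. Call $x$ \emph{unlucky} for $Y$ if $(x,Y)$ is an instance and all these entries are bad for it. The probability that some $Y$ has $H$ unlucky strings is at most $2^{nH+1}2^{nH}2^{-3nH}<1$. By search we find a table and an assignment for which every $Y$ has fewer than $H$ unlucky strings.

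For each of the $3n$ entries $\omega$ assigned to $x$ and each hint, the list contains a program consisting of the parameters, the index of $\omega$ in the table, the hint, and $E(x,\omega)$. Its length is $O(m+k+\log n)=O(\Phi)$. Given $u$, this program recomputes the table and runs the decoder on the enumeration $Y_u$ of the $n$-bit strings $y$ with $C(y\mid u)\le k$.

Suppose that $C_d(x\mid u)\le k$. Then $(x,Y_u)$ is an instance. If $x$ is not unlucky for $Y_u$, one of these programs is a $(d+s)$-program. Otherwise, $x$ is one of the at most $H^2$ strings that are unlucky for some prefix of $Y_u$. These strings can be enumerated from $u$ and the parameters. Hence $C(x\mid u)\le2k+O(\log n)=O(\Phi)$, and the lossless part contains a suitable program. This proves item~2.

For item~3 we may assume $k\le n$ and $1\le d\le n$, the other cases being immediate. If $kL\le d$, use item~2 and $L^{2/5}d^{3/5}=O(n^{3/5})$. If $kL>d$, use the lossless part. Indeed, $C(x\mid u)\le k+O(dL+\log n)$, and $dL\le k^{2/5}d^{3/5}L^{7/5}=O(k^{2/5}n^{3/5})$.\qed
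\medskip

\emph{Proof of Theorem~\ref{t:listlow}.} Discard the programs longer than $c\Phi$ and pad the lists with the empty program. Each position in the list is now a function $\sigma(x)$ with at most $2^{c\Phi+1}$ values. By Lemma~\ref{l:hard} and a union bound over the positions, for every function $z$ the following event has probability at least $0.8-2^{-ck}>0$:
\begin{equation}\label{e:fail}
\Delta(x,y(u,\theta))\le d,\quad\text{and}\quad \Delta(x,z(p,u))>d+s\ \text{ for all $p$ in the list of $x$}.
\end{equation}
For item~1, let $z(p,u)$ be $U(p,u)$ if this is an $n$-bit string, and $0^n$ otherwise. The parameters can be encoded in $8\log n+O(1)$ self-delimiting bits. Therefore $C(y(u,\theta)\mid u)\le k/2+8\log n+O(1)\le k$.

For item~2, call a value of $u$ \emph{hard} if, for every function $z(\cdot,u)$, some $x$ and $\theta$ satisfy~\eqref{e:fail}. A hard value exists, because otherwise we could assemble a function $z$ for which~\eqref{e:fail} never holds. If $f$ is computable, hardness is decidable by a finite search. For the first hard value $u$ and every $\theta$ we thus have $C(y(u,\theta))\le k/2+8\log n+O(1)\le k$. Now let $z(p,u)$ be the output of $p$ on the empty condition, with the same default $0^n$.\qed
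\medskip

\emph{Proof of Theorem~\ref{t:comp}.} Assume that $n$ is large. Let $m$ be an integer between $c_1\big(\Phi+(dL)^{2/3}\log^{1/3}n\big)$ and twice this number, where $c_1\ge c_0$ is a large constant. If $m>n$, output a program that contains $x$. Since $L\log n\le d$, we have $m=O(dL^{1/3})$, so $m\le kd$. Lemma~\ref{l:sketch} gives a sketch of radius $d-w$, where $w=\min\{d,m/(2L)\}$.

The program contains the parameters, a random seed $\omega$, and $E(x,\omega)$. It also contains an independent seed for Lemma~\ref{l:parity} and the corresponding $m$ parities of $x$. It runs the decoder on $Y_u$ with all hints in parallel, and prints the first output $z$ with $F(z)\ge\beta^d+w/(16d)$.

Fix a good $\omega$. This determines at most $(n+1)^2$ outputs. Apply Lemma~\ref{l:parity} with $y'=x$ and $j=3\log n$. With probability at least $0.99$, all the outputs satisfy
\[
|\mathrm{err}(z)|=O\big(\sqrt{(\log n)/m}\big)<w/(16d),
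\]
where the last inequality holds if $c_1$ is large. Then every output at distance more than $d$ from $x$ is rejected. An output at distance at most $d-w$ exists, and it passes the test because $\beta^{d-w}-\beta^d\ge\frac12(\beta^{-w}-1)\ge w/(8d)$.\qed
\medskip

\emph{Proof of Theorem~\ref{t:complow}.} Write $\mathcal C(x)$ for $\mathcal C(x,k,d)$, and let $\ell$ be the maximal output length on $\zo^n$. Since $\mathcal C$ always halts, its output distributions are finite and computable.

We first show that $\ell>c\Phi$. For every value $u$ in Lemma~\ref{l:hard} there is a function $z(\cdot,u)$ such that $\Pr[\Delta(x,z(\mathcal C(x),u))\le d]\ge0.9$ whenever $x$ is within distance $d$ of some $y(u,\theta)$. Otherwise, for the first $u$ without such a function, all strings $y(u,\theta)$ would have complexity at most $k$, and $U$ would supply the function. So the event in item~3 of Lemma~\ref{l:hard}, with $\sigma=\mathcal C$, has probability at least $0.72$. After fixing the coins of $\mathcal C$, this contradicts the lemma unless $\ell>c\Phi$.

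It remains to show that $\ell+1>(dL)^{2/3}/400$. Suppose not. From now on $u$ ranges over $\zo^n$. Call a partial function $z$ from outputs of $\mathcal C$ to $\zo^n$ \emph{safe} for $u$ if:
\begin{enumerate}
\item[(i)] for every $x$ with $\Delta(x,u)\le d$, the value $z(\mathcal C(x))$ is defined with probability at least $0.9$;
\item[(ii)] for every $x\in\zo^n$, the probability that $z(\mathcal C(x))$ is defined and is at distance more than $d$ from $x$ is at most $0.1$.
\end{enumerate}
Every $u$ has a safe function $z_u$. If not, the first $u$ without one has $C(u)\le k$. Run all outputs of $\mathcal C$ as programs in parallel, until those that have printed $n$-bit strings define a function satisfying~(i). This happens by the assumption on $\mathcal C$. The function violates~(ii), and the first $x$ witnessing this has $C_d(x)\le C(x)\le k$. That contradicts the assumption on $\mathcal C$.

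Put $\eps=(dL)^{-1/3}$ and $w=\eps d$. Let $P_+$ and $P_-$ be the distributions in which $x$ is uniform and $u$ is obtained by flipping each bit of $x$ with probability $(d+w)/n$ and $(d-w)/n$, respectively. By~\eqref{e:range}, $d\ge10^5L^2$, so $w^2\ge46d$. Chebyshev's inequality gives
\[
P_-[\Delta(x,u)>d]\le0.03,\qquad P_+[\Delta(x,u)<d+w/2]\le0.18.
\]

We can generate $P_\pm$ as follows. Choose a set $J$ containing each position with probability $2d/n$. Let $u=x$ outside $J$, and let $u_J$ be a $(\mp\eps)$-correlated copy of $x_J$. Condition on $J$, on $x$ outside $J$, and on the coins of $\mathcal C$. By Lemma~\ref{l:hyper}(b) with $\tau=1$ and Pinsker's inequality, the pair $(\mathcal C(x),u_J)$ is within statistical distance $\eps\sqrt{\ell+1}\le0.05$ of the pair in which $u_J$ is uniform and independent. So the distributions of $(\mathcal C(x),u)$ under $P_+$ and $P_-$ are within distance $0.1$.

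It follows that under $P_+$, with probability at least $0.9\cdot0.97-0.1-0.1-0.18>0.4$, the string $z=z_u(\mathcal C(x))$ is defined and $\Delta(x,u)-\Delta(x,z)\ge w/2$.

On the other hand, let $\delta=(d+w)/n$ and $\Lambda=(1-\delta)/\delta$. Then $\Lambda\ge\max\{3,n/(4d)\}$, which implies $\log\Lambda\ge L/4$. Given $u$, the bits of $x\oplus u$ are independent with mean $\delta$. Since $\delta\Lambda+(1-\delta)/\Lambda=1$, every fixed $z$ satisfies $\E\big[\Lambda^{\Delta(x,u)-\Delta(x,z)}\mid u\big]=1$. By Markov's inequality and a union bound over the programs, the probability above is at most $2^{\ell+1-wL/8}$. As $wL=(dL)^{2/3}$, this is less than $0.4$, a contradiction.\qed

\section{Construction of sketches and hard instances}\label{s:constr}

We use three known results.
\begin{itemize}
\item \emph{Nisan's generator}~\cite{nis}. There is a polynomial-time generator with seed length $O(\log^2n)$ that fools, with error $n^{-3}$, all branching programs of a given polynomial width and length that read their input once from left to right.
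\item \emph{Bernstein's inequality for expander walks}~\cite{lez}, see also~\cite{pau}. Let $v_1,\dots,v_m$ be a stationary walk on a regular graph whose spectral gap is at least a positive constant. If $|\phi|\le2$ and $\E\phi^2\le V$, then
\[
\Pr\Big[\Big|\frac1m\sum_b\phi(v_b)-\E\phi\Big|\ge\gamma\Big]\le3\exp\Big(-\Omega\Big(\frac{m\gamma^2}{V+\gamma}\Big)\Big).
\]
\item \emph{The hypercontractive inequality}, see~\cite[Chapter 9]{od}. For $A:\{\pm1\}^N\to\mathbb R$ and $0\le\lambda\le1$, we have $\sum_{I\subseteq[N]}\lambda^{|I|}\hat A(I)^2\le\|A\|_{1+\lambda}^2$.
\end{itemize}

\subsection{Proof of Lemma~\ref{l:parity}}

Let $\alpha\in(\frac1{8d},\frac1{4d}]$ be a power of two and let $\beta=1-2\alpha$. Suppose first that $g$ has independent bits of mean $\alpha$. For $v\in\zo^n$ of weight $t$ we have $\E(-1)^{\langle g,v\rangle}=\beta^t$, and $\langle g,v\rangle$ is odd with probability at most $\alpha t$. Each bit of $g$ is the conjunction of $\log(1/\alpha)$ uniform bits, so this parity is computed by a read-once branching program of constant width. If we generate $g$ with Nisan's generator, the probability that the parity is odd changes by at most $n^{-3}$.

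Obtain the seeds for $g_1,\dots,g_m$ from a walk on an explicit constant-degree expander. This takes $O(m+\log^2n)$ bits. Let $t=\Delta(y,y')$, and assume $t\ge1$. Each term of the average $F(y)-F(y')$ is at most $2$ in absolute value, and it vanishes unless $\langle g_b,y\oplus y'\rangle$ is odd. So its second moment is $O(\min\{t,d\}/d)$. Its mean is within $4n^{-3}=O(1/m)$ of $\beta^{\Delta(x,y)}-\beta^{\Delta(x,y')}$. Bernstein's inequality gives the lemma.\qed

\subsection{Proof of Lemma~\ref{l:sketch}}

If $m>n$, the encoder sends $x$. Otherwise the sketch has three parts with independent seeds. Fix an instance $(x,Y)$ and $y^*\in Y$ with $\Delta(x,y^*)\le d$. Recall that $m\ge c_0k$, where $c_0$ is as large as we wish.
\medskip

\emph{Step 1: choosing two candidates.} The encoder sends the $m$ parities of Lemma~\ref{l:parity}. A hint is a pair $(\varphi,T)$, where $\varphi$ is one of the $m+1$ possible scores and $0\le T\le n$. The decoder takes the first $y\in Y$ with $F(y)=\varphi$. It then takes the first $y'\in Y$ with $F(y')=\varphi$ and $\Delta(y,y')=T$.

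From now on we consider the hint with $\varphi=F(y^*)$ and $T=\Delta(y,y^*)$. Both searches succeed, because $y^*$ qualifies in each. Moreover, $y$ and $y'$ are both within distance $2T$ of $y^*$.

With probability at least $0.999$, the bound of Lemma~\ref{l:parity} with $j=k+11$ holds for all pairs consisting of $y^*$ and an element of $Y$. For $v\in\{y,y'\}$ we have $F(v)=F(y^*)$, and so
\[
\beta^d-\beta^{\Delta(x,v)}\le\beta^{\Delta(x,y^*)}-\beta^{\Delta(x,v)}\le O\left(\sqrt{\frac{k\min\{T,d\}}{dm}}+\frac km\right).
\]
The right side is less than $1/10$ if $c_0$ is large. For $t\ge0$ we have
$\beta^d-\beta^{d+t}\ge\frac12(1-e^{-t/(4d)})\ge\min\{t,d\}/(10d)$. Hence, for $v\in\{y,y'\}$,
\begin{equation}\label{e:cand}
\Delta(x,v)\le2d\qquad\text{and}\qquad\Delta(x,v)\le d+O\left(\sqrt{\frac{kd\min\{T,d\}}m}+\frac{kd}m\right).
\end{equation}

\emph{Step 2: guessing where the candidates disagree.} Fix $y,y'$ satisfying~\eqref{e:cand}, and let $J$ be the set of the $T$ positions where they differ. Consider the integer vector $w=2x-y-y'$. We have $w_i=2x_i-1$ for $i\in J$, and $\|w\|_2^2\le2\Delta(x,y)+2\Delta(x,y')\le8d$.

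Let $K\ge1$ be the least power of two with $K^2\ge32000\,d/m$, so that $K=O(1+\sqrt{d/m})$. A pairwise independent function $h$, described by $O(\log n)$ bits, distributes the $n$ positions among between $m$ and $2m$ buckets. Take independent uniform signs $r_1,\dots,r_n$. For each bucket $b$ take a uniform shift $a_b\in\{0,\dots,K-1\}$ and a spare uniform sign. We will shorten this seed at the end of the step. Put
\[
A_b=\sum_{h(i)=b}2r_ix_i,\qquad B_b=\sum_{h(i)=b}r_i(y_i+y'_i),\qquad D_b=A_b-B_b=\sum_{h(i)=b}r_iw_i.
\]
The encoder sends $\lfloor(A_b+a_b)/K\rfloor\bmod4$ for every $b$. The decoder knows $B_b$, so it can compute
\[
\nu_b=\lfloor(A_b+a_b)/K\rfloor-\lfloor(B_b+a_b)/K\rfloor
\]
modulo $4$. It sets $\zeta_b=1$ if $\nu_b\equiv1$, sets $\zeta_b=-1$ if $\nu_b\equiv3$, and otherwise lets $\zeta_b$ be the spare sign. It defines $z\in\zo^n$ by $z_i=y_i$ for $i\notin J$ and $2z_i-1=r_i\zeta_{h(i)}$ for $i\in J$. At each position of $J$ exactly one of $y,y'$ is wrong. Therefore
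\begin{equation}\label{e:gain}
\Delta(x,z)=\frac{\Delta(x,y)+\Delta(x,y')}2-\frac G2,\qquad\text{where } G=\sum_{i\in J}r_iw_i\zeta_{h(i)}.
\end{equation}

Fix $h$. Given $r$, the number $\nu_b$ is $D_b/K$ rounded up or down at random, with mean $D_b/K$. So $\E[\zeta_b\mid r]=\psi(D_b/K)$, where $\psi$ is the piecewise linear function that agrees with $\sin(\pi t/2)$ at the integers $t$. This function is $1$-Lipschitz and equals the identity on $[-1,1]$.

Let $i\in J$ and $D'=D_{h(i)}-r_iw_i$. The integer $D'$ is independent of the uniform sign $r_iw_i$. Its second moment is $V_i=\sum_{j\ne i,\,h(j)=h(i)}w_j^2$. Hence
\[
\E[r_iw_i\zeta_{h(i)}]=\frac12\,\E\Big[\psi\Big(\frac{D'+1}K\Big)-\psi\Big(\frac{D'-1}K\Big)\Big]
\ge\frac{1-2\Pr[|D'|\ge K]}K\ge\frac{1-2V_i/K^2}K.
\]
Over the choice of $h$ we have $\E V_i\le8d/m$. So with probability at least $0.999$ we have $\sum_{i\in J}V_i\le8000\,Td/m\le TK^2/4$. For such $h$, $\E G\ge T/(2K)$.

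The contributions of different buckets to $G$ are independent. As $\zeta_b^2=1$, the contribution of bucket $b$ has second moment $|J\cap h^{-1}(b)|$. Thus $G$ has variance at most $T$, and with probability at least $0.999$,
\begin{equation}\label{e:G}
G\ge T/(2K)-32\sqrt T.
\end{equation}
For fixed $h,x,y,y'$, the event~\eqref{e:G} is decided by a branching program of polynomial width that reads the signs and shifts bucket by bucket. This order depends only on $h$. We can therefore take these bits, in this order, from Nisan's generator, adding at most $0.001$ to the failure probability.

Combine~\eqref{e:cand}, \eqref{e:gain} and~\eqref{e:G}, and use $a\sqrt T-T/(8K)\le2a^2K$ for the terms containing $\sqrt T$. We get
\[
\Delta(x,z)\le d+O\big(\min\{d\sqrt{k/m},\,Kkd/m\}+K\big).
\]
Since $m\le kd$, both entries of the minimum are $\Omega(K)$. So for a suitable constant $c_2\ge1024$, independent of $c_0$,
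\begin{equation}\label{e:R}
\Delta(x,z)\le d+R,\qquad R=c_2\min\Big\{d\sqrt{k/m},\ \frac{kd}m\big(1+\sqrt{d/m}\big)\Big\}.
\end{equation}
Here $R\ge1024$, and $R\le d$ if $c_0$ is large.
\medskip

\emph{Step 3: correcting errors.} Fix $z$ satisfying~\eqref{e:R}. Let $q\le1$ be the least power of two with $q\ge\min\{1,2m/(dL)\}$. Then $qdL\le4m$. With $O(\log n)$ random bits choose a set $I\subseteq[n]$ that contains each position with probability $q$, pairwise independently.

With probability at least $0.998$, we have $|I|\le2000qn$ and $\Delta(x_I,z_I)\le2000qd$. The number of strings on $I$ within distance $2000qd$ of $z_I$ is then at most $(en/d)^{2000qd}=2^{O(m)}$. The encoder views $x_I$ as a polynomial and sends its value at a random point of a field of size $2^{c_3m}$, where $c_3$ is a large constant. Two distinct strings give the same value with probability at most $n2^{-c_3m}$. So the decoder identifies $x_I$ by search, except with probability $0.001$. It outputs $z$ with $z_I$ replaced by $x_I$. (If the search fails, it outputs $z$.)

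If $q=1$, the output is $x$. Otherwise $qd\ge2m/L$. By Chebyshev's inequality, with probability at least $0.999$ the number of remaining errors is at most
\[
(1-q)(d+R)+32\sqrt{2qd}\ \le\ d+R+1024-qd/2\ \le\ d+2R-m/L.
\]
The failure probabilities in the three steps add up to less than $0.01$. The message and the seed have the stated lengths.

It remains to check that $2R\le s+m/(2L)$. If $\Phi=k(d/s)^2$, then $R\le c_2s/\sqrt{c_0}$. In the other two cases we use $\Phi\le d$ to get $R\le(2c_2/c_0)\,k(d/\Phi)^{3/2}$. The quantity $k(d/\Phi)^{3/2}$ equals $s$ if $\Phi=d(k/s)^{2/3}$, and it equals $\Phi/L$ if $\Phi=(kL)^{2/5}d^{3/5}$. In all cases a large $c_0$ suffices.\qed

\subsection{Proof of Lemma~\ref{l:hyper}}

Let $A_p$ be the indicator function of $\sigma(\xi)=p$, and let $\alpha_p$ be its mean. We have
\[
\E[A_p\mid W]=\sum_{I\subseteq S}\rho^{|I|}\hat A_p(I)\prod_{i\in I}\eta_i .
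\]
By orthogonality and hypercontractivity,
\[
\E\big[\E[A_p\mid W]^2\big]=\sum_I\lambda^{|I|}\hat A_p(I)^2\le\alpha_p^{2/(1+\lambda)}\le\alpha_p^{2-2\lambda}.
\]
The Cauchy--Schwarz inequality gives $\E[A_p\phi_p(W)]\le\alpha_p^{1-\lambda}\sqrt\delta$. By concavity, $\sum_p\alpha_p^{1-\lambda}\le M^\lambda$, which proves~(a).

Given $\sigma(\xi)=p$, the distribution of $W$ has density $\E[A_p\mid W]/\alpha_p$ with respect to its unconditional distribution. By Jensen's inequality its relative entropy is at most the logarithm of the second moment of this density, hence at most $2\lambda\log(1/\alpha_p)$. Averaging over $p$ proves~(b).\qed

\subsection{Proof of Lemma~\ref{l:hard}}

\emph{Parameters.} The conditions~\eqref{e:range} imply $36k\le\Phi\le d/36$. Put
\[
\eps_0=\max\big\{\sqrt{\Phi/d},\,\sqrt{k/\Phi}\big\}\le\frac16,\qquad
\tau=\frac k{\eps_0^2\Phi}\le1,\qquad\mu_0=\eps_0\tau d.
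\]
Then
\begin{equation}\label{e:par}
\tau\Phi\le\frac{kd}\Phi,\qquad \eps_0^2\tau d=\frac{kd}\Phi\ge k,\qquad\mu_0\ge\max\{s,\Phi/L\}.
\end{equation}
Only the last inequality needs an argument. If $\eps_0^2=\Phi/d$, then $\mu_0=k(d/\Phi)^{3/2}$, and we use the second and third terms in the definition of $\Phi$. Otherwise $\Phi^2\le kd$ and $\mu_0=d\sqrt{k/\Phi}$. Then the first term gives $\mu_0\ge s$, and $\mu_0\ge\sqrt{kd}\ge\Phi$.

In particular $\mu_0\ge1$. Let
\[
\mu=2\lceil2\mu_0\rceil,\qquad N=d+\mu/2,\qquad\eps=\frac\mu{\tau N},\qquad B=\Big\lfloor\frac n{4d}\Big\rfloor\ge2,\qquad\kappa=\lfloor k/2\rfloor.
\]
We have $4\mu_0\le\mu\le6\mu_0$, $N\le2d$, and $\eps_0\le\eps\le6\eps_0\le1$.
\medskip

\emph{The distribution.} The string $x$ consists of $N$ blocks of length $2B$, followed by zeros. The positions in a block are indexed by $[B]\times\{\pm1\}$. Block $b$ contains a single $1$, at a uniformly random position $(a_b,\xi_b)$, independently for all $b$. Let $\eta$ be an $\eps$-correlated copy of $\xi$. Let $S\subseteq[N]$ contain each block independently with probability $\tau$.

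Split the blocks into $\kappa$ fixed groups of size at most $2N/\kappa$, and let $j(b)$ be the group of block $b$. Take an independent uniform $\theta\in\{\pm1\}^\kappa$ and put $v_b=\eta_b\theta_{j(b)}$. Define
\[
u=\big(S,\ (a_b,v_b)_{b\in S}\big).
\]
Note that $u$ is independent of $\theta$, also when all $a_b$ are fixed. The string $y(u,\theta)$ has a $1$ at position $(a_b,v_b\theta_{j(b)})=(a_b,\eta_b)$ of each block $b\in S$, and zeros elsewhere. Item~1 is clear.

Call $N-\Delta(x,z)$ the \emph{gain} of a string $z$. The gain of $y(u,\theta)$ is $\sum_{b\in S}\eta_b\xi_b$. It has mean $\mu$ and variance at most $\tau N$. So it is at least $\mu/2$, that is, $\Delta(x,y(u,\theta))\le d$, except with probability $4/(\eps^2\tau N)\le4/k\le0.1$.

Let $T_j$ be the number of blocks of $S$ in group $j$. Since $\tau N\ge\kappa$,
\[
\E\sum_jT_j^2\le\tau N+2(\tau N)^2/\kappa\le3(\tau N)^2/\kappa .
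\]
Call $S$ \emph{balanced} if $\sum_jT_j^2\le30(\tau N)^2/\kappa$. This has probability at least $0.9$, and it implies $|S|\le6\tau N$ by the Cauchy--Schwarz inequality. Let $\mathcal T$ be the event that $S$ is balanced and $\Delta(x,y(u,\theta))\le d$. Item~2 follows.
\medskip

\emph{The three sources of gain.} Let $M\le2^{c\Phi+1}$ be the number of values of $\sigma$. Fix one value $p$, without conditioning on $\sigma(x)=p$, and consider the string $z(p,u)$. Let $Z_b$ be the set of its ones in block $b$. This block contributes
\[
G_b=2\cdot\mathbf 1[(a_b,\xi_b)\in Z_b]-|Z_b|
\]
to the gain, and ones outside the blocks only reduce the gain. For $b\in S$ put $z_b=\mathbf 1[(a_b,1)\in Z_b]-\mathbf 1[(a_b,-1)\in Z_b]$. This is a function of $p$ and $u$, and $G_b\le z_b\xi_b$. So the gain is at most $X_1(p)+X_2(p)+X_3(p)$, where
\[
X_1(p)=\sum_{b\notin S}G_b,\qquad X_2(p)=\sum_{b\in S}z_b(\xi_b-\eps\eta_b),\qquad X_3(p)=\eps\sum_{b\in S}z_b\eta_b.
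\]
A string within distance $d+s$ of $x$ has gain at least $\mu/2-s\ge\mu/4$. Let $\mathcal E_i(p)$ be the event that $S$ is balanced and $X_i(p)\ge\mu/12$. It suffices to bound $\Pr[\mathcal E_i(\sigma(x))]$ for $i=1,2,3$. The constants hidden in $\Omega$ below do not depend on $c$.

\emph{Correcting errors outside $S$.} Let $\Lambda=2B-1\ge\max\{3,n/(4d)\}$, so that $\log\Lambda\ge L/4$. Given $u$, the blocks of $x$ outside $S$ are independent and uniform. If $b\notin S$ and $|Z_b|=t$, then
\[
\E\big[\Lambda^{G_b}\mid u\big]=\Lambda^{-t}\Big(1+\frac{t(\Lambda^2-1)}{\Lambda+1}\Big)=\Lambda^{-t}\big(1+t(\Lambda-1)\big)\le1.
\]
By Markov's inequality and~\eqref{e:par}, $\Pr[\mathcal E_1(p)]\le\Lambda^{-\mu/12}\le2^{-\Phi/12}$. A union bound over $p$ gives
\begin{equation}\label{e:one}
\Pr[\mathcal E_1(\sigma(x))]\le2^{c\Phi+1-\Phi/12}.
\end{equation}

For the other two events we condition on all the $a_b$. Then $\sigma(x)$ is a function of $\xi$.

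\emph{Guessing inside $S$.} Given $S,\eta,\theta$, the numbers $z_b$ are fixed, and the signs $\xi_b$ are independent with means $\eps\eta_b$. By Hoeffding's inequality and~\eqref{e:par},
\[
\Pr[\mathcal E_2(p)]\le\exp\big(-\Omega(\mu^2/(\tau N))\big)\le\exp\big(-\Omega(kd/\Phi)\big).
\]
Given $W=(S,\xi_S)$, the event $\mathcal E_2(p)$ is independent of $\xi$. Apply Lemma~\ref{l:hyper}(a) with $\rho=1$ and $\phi_p(W)=\Pr[\mathcal E_2(p)\mid W]$. Since $\tau\Phi\le kd/\Phi$,
\begin{equation}\label{e:two}
\Pr[\mathcal E_2(\sigma(x))]\le M^\tau\exp\big(-\Omega(kd/\Phi)\big)\le2^{ckd/\Phi+1}\exp\big(-\Omega(kd/\Phi)\big).
\end{equation}

\emph{Identifying $\theta$.} We have $X_3(p)=\eps\sum_j\theta_jt_j$, where $t_j=\sum_{b\in S,\,j(b)=j}z_bv_b$. The number $t_j$ is a function of $p$ and $u$, and $|t_j|\le T_j$. Since $\theta$ is independent of $u$, Hoeffding's inequality gives
\[
\Pr[\mathcal E_3(p)]\le\exp\Big(-\frac{(\tau N/12)^2}{60(\tau N)^2/\kappa}\Big)=\exp(-\Omega(k)).
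\]
The event $\mathcal E_3(p)$ is determined by $W=(S,\eta_S)$ and the independent variable $\theta$. Apply Lemma~\ref{l:hyper}(a) with $\rho=\eps$ and $\phi_p(W)=\Pr[\mathcal E_3(p)\mid W]$. Since $\tau\eps^2\Phi\le36k$,
\begin{equation}\label{e:three}
\Pr[\mathcal E_3(\sigma(x))]\le M^{\tau\eps^2}\exp(-\Omega(k))\le2^{36ck+1}\exp(-\Omega(k)).
\end{equation}

Both $\Phi$ and $kd/\Phi$ are at least $k$. So if $c$ is small enough and $n$ is large, the sum of~\eqref{e:one}, \eqref{e:two} and~\eqref{e:three} is at most $2^{-2ck}$. This proves item~3.\qed

\end{document}
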